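\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Fendler, Gr\"ochenig, and Leinert showed that convolution-dominated
matrices on a discrete group $G$ form an inverse-closed algebra when $G$
is finitely generated of polynomial growth or, more generally, amenable
and rigidly symmetric. We give a short proof of each statement. For
polynomial growth we write down a dominating sequence for the inverse;
given Gromov's theorem, it is summable by a count of products of finite
sets. In the general case an explicit factorization reduces the assertion
to the definition of rigid symmetry. Neither proof uses representation
theory or the theory of symmetric Banach algebras.
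\end{abstract}

\title[Inverting Convolution-Dominated Matrices]{Inverting
Convolution-Dominated Matrices by Counting and by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that the suprema of the side-diagonals of an invertible matrix are
summable. Does the inverse have the same property? For the index set
$\mathbb{Z}^d$ the answer is yes. This matrix version of Wiener's Lemma
was found by Gohberg, Kaashoek, and Woerdeman~\cite{GKW},
Baskakov~\cite{Bas}, and others. Fendler, Gr\"ochenig, and
Leinert~\cite{FGL} extended it to non-Abelian index sets as follows.

\begin{thm}\label{poly}
Assume that the group $G$ is finitely generated and has polynomial growth.
Let $A$ be an invertible operator on $\ell^2(G)$ whose matrix obeys
$|A(x,y)|\le a(xy^{-1})$ for all $x,y\in G$, where $a\in\ell^1(G)$. Then
$|A^{-1}(x,y)|\le b(xy^{-1})$ for some $b\in\ell^1(G)$ and all $x,y\in G$.
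\end{thm}

They derived this from a more general statement
\cite[Theorem~2 and Corollary~3]{FGL}, whose hypotheses are recalled in
Section~4.

\begin{thm}\label{rigid}
The conclusion of Theorem~\ref{poly} holds for every discrete group that
is amenable and rigidly symmetric.
\end{thm}

Our purpose is to give simpler proofs of both theorems. To explain what is
saved, we first describe the known arguments.

In \cite{FGL} the matrices in question are identified with a twisted
$L^1$-algebra, which embeds into $\ell^1(G,\cB(\ell^2(G)))$.
Theorem~\ref{rigid} then follows from four general results: the permanence
of symmetry under passage to closed $*$-subalgebras, Leptin's description
of the largest $C^*$-norm for amenable groups, Pt\'ak's theorem, and
Hulanicki's lemma. The later treatments \cite{BB,JM} are more general and
more streamlined, but they too identify an enveloping $C^*$-algebra and
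then invoke the spectral theory of symmetric algebras. To pass to
Theorem~\ref{poly} one adds Gromov's theorem~\cite{Gro} and the theorem of
Leptin and Poguntke~\cite{LP} that finite extensions of discrete nilpotent
groups are rigidly symmetric.

A more direct route has recently become available. Jaur\'e
\cite[Sections~4 and~5]{Jau} attaches to each normal subgroup a norm on
operator-valued sequences, namely the sum of the operator norms of the
restrictions to its cosets. He shows that these restrictions are
contractive and the norms submultiplicative, and he compares the growth of
products in successive norms along the upper FC-central series. Combined
with Gromov's theorem and applied to the side-diagonals of a matrix, his
Theorem~B leads to Theorem~\ref{poly}. This is the work closest to ours.

Our proof of Theorem~\ref{poly} needs no intermediate norms and no
restrictions to cosets. We expand a Neumann series once and bound the
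entries of each term by its operator norm. This already produces a
formula for $b$, and what remains is a statement about the cardinalities
of finite sets. Splitting off a small tail in a Neumann series is the
device of Newman's proof of Wiener's Lemma~\cite{New}. The use of
combinatorial conditions on the group to prove symmetry goes back to
Hulanicki~\cite{Hul}. The induction step of our count, in which a finite
conjugation-invariant set is moved through a product, is the same
mechanism as in \cite[Proposition~5.1 and Theorem~B]{Jau}. The
simplification consists in taking the operators out of the induction.

For Theorem~\ref{rigid} we keep from \cite{FGL} the idea of viewing the
side-diagonals of a matrix as an operator-valued sequence. We show that,
after scaling, the sequence belonging to $A^*A$ is exactly of the form
$\one+f^*\star f$. Such an element is invertible by the definition of
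rigid symmetry, so none of the four general results is needed. The
factorization comes from the familiar fact that Fej\'er means of positive
elements are sums of squares; see \cite{DR} for related theorems of
Fej\'er--Riesz type.

Beyond elementary group and operator theory we quote only two results:
Gromov's theorem for Theorem~\ref{poly}, and F\o lner's characterization
of amenability for Theorem~\ref{rigid}.

Section~2 fixes the notation. Theorem~\ref{poly} is proved in Section~3
and Theorem~\ref{rigid} in Section~4. These two sections are independent
of each other.

\section{Dominated Matrices and Their Side-Diagonals}

Let $G$ be a discrete group with identity $e$, and let $\cH=\ell^2(G)$
with its standard basis $(\delta_x)_{x\in G}$. An operator $A\in\cB(\cH)$
has the matrix $A(x,y)=\langle A\delta_y,\delta_x\rangle$, and $\|A\|$
always denotes its operator norm. We write $|S|$ for the cardinality of a
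set $S$ and $\chi_S$ for its characteristic function.

\begin{defi}
A function $a\ge0$ on $G$ \emph{dominates} a matrix $A$ if
$|A(x,y)|\le a(xy^{-1})$ for all $x,y\in G$. The matrices dominated by
some $a\in\ell^1(G)$ form the space $CD(G)$. We say that $A$ is
\emph{supported in} $S\subseteq G$ if $A(x,y)=0$ whenever
$xy^{-1}\notin S$.
\end{defi}

The $g$-th side-diagonal of $A$ is the weighted shift $A_g$ given by
\begin{equation}\label{eq:diag}
A_g\delta_y=A(gy,y)\,\delta_{gy},\qquad y\in G .
\end{equation}
It is supported in $\{g\}$. If $a\in\ell^1(G)$ dominates $A$, then
$\|A_g\|\le a(g)$. Hence $\sum_gA_g$ converges absolutely in $\cB(\cH)$ to
an operator with matrix $A$, and we may regard $CD(G)$ as a subspace of
$\cB(\cH)$.

\begin{lem}\label{basic}
Let $A,B\in\cB(\cH)$.

(i) If $a,b\in\ell^1(G)$ dominate $A,B$, then $a\ast b$ dominates $AB$,
and $a^*(g)=a(g^{-1})$ dominates $A^*$. Thus $CD(G)$ is a $*$-algebra.

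(ii) If $A,B$ are supported in $S,T$, then $AB$ is supported in $ST$.

(iii) If $A$ is supported in $S$, then $\|A\|\chi_S$ dominates $A$.
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from $(AB)(x,y)=\sum_zA(x,z)B(z,y)$ and
$A^*(x,y)=\overline{A(y,x)}$, because $xy^{-1}=(xz^{-1})(zy^{-1})$. Part
(iii) is the inequality $|A(x,y)|\le\|A\|$.
\end{proof}

\section{Inverse Closedness for Groups of Polynomial Growth}

Gromov's theorem~\cite{Gro} states that a finitely generated group of
polynomial growth has a nilpotent subgroup of finite index. Intersecting
the finitely many conjugates of this subgroup, we may take it to be
normal.

Let $J$ be a countable set, and let a finite set $S_j\subseteq G$ and a
number $p_j\ge0$ be given for each $j\in J$. For a word
$w=(j_1,\dots,j_n)\in J^n$ we put
\[
p_w=p_{j_1}\cdots p_{j_n},\qquad S_w=S_{j_1}\cdots S_{j_n}.
\]
For the empty word, $p_w=1$ and $S_w=\{e\}$.

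\begin{prop}\label{count}
Assume that $G$ has a nilpotent normal subgroup $N$ of finite index. If
$\sum_jp_j<1$ and $\sum_jp_j|S_j|<\infty$, then the numbers
\[
c_n=\sum_{w\in J^n}p_w|S_w|
\]
satisfy $\sum_{n=0}^\infty c_n<\infty$.
\end{prop}

\begin{proof}
Since $|ST|\le|S|\,|T|$, we have $c_{m+n}\le c_mc_n$, and in particular
$c_n\le c_1^n<\infty$. It therefore suffices to find one $n\ge1$ with
$c_n<1$.

We use induction on the nilpotency class of $N$. If $N$ is trivial, then
$G$ is finite and $c_n\le|G|\,(\sum_jp_j)^n\to0$.

Otherwise let $Z$ be the center of $N$. It is an Abelian normal subgroup
of $G$. Each element of $Z$ commutes with $N$ and so has only finitely
many conjugates in $G$. For every word $w$ choose $T_w\subseteq S_w$
containing exactly one point from each coset of $Z$ that meets $S_w$. Then
$|T_w|$ is the cardinality of the image of $S_w$ in $G/Z$. As $N/Z$ has
smaller class than $N$, the induction hypothesis applies to the images of
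the $S_j$ in $G/Z$. It yields an $m\ge1$ with
\[
\sum_{w\in J^m}p_w|T_w|<1 .
\]
The series defining $c_m$ converges. So we may replace $T_w$ by $S_w$ for
all $w$ outside a sufficiently large finite subset of $J^m$ and still have
\[
\theta:=\sum_{w\in J^m}p_w|T_w|<1 .
\]
Now $T_w\ne S_w$ for only finitely many $w\in J^m$, and always
$S_w\subseteq T_wZ$. Hence there is a single finite set $F\subseteq Z$,
containing $e$, such that $S_w\subseteq T_wF$ for all $w\in J^m$. After
adding to $F$ the conjugates of its elements, we have $gF=Fg$ for all
$g\in G$. Consequently
\[
S_{w_1}\cdots S_{w_k}\subseteq T_{w_1}\cdots T_{w_k}F^k
\qquad\text{for } w_1,\dots,w_k\in J^m .
\]
The elements of $F$ commute, so $|F^k|\le(k+1)^{|F|}$. Taking
cardinalities and summing with the weights $p_{w_1}\cdots p_{w_k}$, we get
\[
c_{mk}\le(k+1)^{|F|}\,\theta^k ,
\]
which is less than $1$ for large $k$.
\end{proof}

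\begin{proof}[Proof of Theorem~\ref{poly}]
After scaling we may assume that $\|a\|_1=1$, so that $\|A\|\le1$. Put
$B=I-A^*A$ and $q=1-\|A^{-1}\|^{-2}$. Then $0\le B\le qI$, hence
$\|B\|\le q<1$, and $B$ is dominated by
$d=\delta_e+a^*\ast a\in\ell^1(G)$. Choose a finite set $S\subseteq G$ so
large that $\eta=\sum_{g\notin S}d(g)$ satisfies $q+2\eta<1$.

We keep the side-diagonals $B_g$ with $g\notin S$ separate and collect the
others in one piece, $B_0=B-\sum_{g\notin S}B_g$. Let $J$ be the disjoint
union of $\{0\}$ and $G\setminus S$, and set
\[
S_0=S,\quad p_0=q+\eta,\qquad\qquad
S_g=\{g\},\quad p_g=d(g)\quad(g\notin S).
\]
Then $B=\sum_{j\in J}B_j$, where $B_j$ is supported in $S_j$ and
$\|B_j\|\le p_j$. Moreover $\sum_jp_j=q+2\eta<1$ and
$\sum_jp_j|S_j|\le|S|+\eta$. Multiplying out the Neumann series gives
\[
(A^*A)^{-1}=\sum_{n=0}^\infty B^n
=\sum_{n=0}^\infty\ \sum_{(j_1,\dots,j_n)\in J^n}B_{j_1}\cdots B_{j_n},
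\]
with absolute convergence in $\cB(\cH)$. By Lemma~\ref{basic}(ii) and
(iii), the term belonging to the word $w$ is dominated by $p_w\chi_{S_w}$.
Thus $(A^*A)^{-1}$ is dominated by
\begin{equation}\label{eq:beta}
\beta=\sum_{n=0}^\infty\ \sum_{w\in J^n}p_w\,\chi_{S_w}.
\end{equation}
By Gromov's theorem Proposition~\ref{count} applies, and so
$\|\beta\|_1=\sum_nc_n<\infty$. Therefore $A^{-1}=(A^*A)^{-1}A^*$ is
dominated by $b=\beta\ast a^*\in\ell^1(G)$.
\end{proof}

\noindent\textsl{REMARK:} In the definition of $q$ we may replace
$\|A^{-1}\|$ by any upper bound $M$. Formula~\eqref{eq:beta} then gives
one explicit sequence $b$ for all matrices $A$ that are dominated by $a$
and satisfy $\|A^{-1}\|\le M$. Compare the common envelopes in
\cite[Theorem~C]{Jau}.

\section{Inverse Closedness for Rigidly Symmetric Groups}

Let $\cA=\ell^1(G,\cB(\cH))=\ell^1(G)\,\hat\otimes\,\cB(\cH)$ be the space
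of functions $f:G\to\cB(\cH)$ with $\|f\|_1=\sum_g\|f(g)\|<\infty$. It is
a Banach $*$-algebra under
\[
(f\star h)(g)=\sum_{k\in G}f(gk^{-1})h(k),\qquad f^*(g)=f(g^{-1})^*,
\]
with identity $\one=\delta_eI$. Note that
\begin{equation}\label{eq:square}
(f^*\star f)(g)=\sum_{k\in G}f(k)^*f(kg).
\end{equation}
The side-diagonals of $A\in CD(G)$ define an element $\widehat A\in\cA$ by
$\widehat A(g)=A_g$. The map $A\mapsto\widehat A$ is linear, sends $I$ to
$\one$, and preserves the involution.

The group $G$ is \emph{rigidly symmetric} if, for every $C^*$-algebra
$\mathcal{C}$ and every $f\in\ell^1(G,\mathcal{C})$, the spectrum of
$f^*\star f$ lies in $[0,\infty)$. In particular, $\one+f^*\star f$ is
then invertible in $\cA$ for every $f\in\cA$. This is all that we use.

By F\o lner's criterion~\cite{Fol}, $G$ is \emph{amenable} if and only if
for every finite $E\subseteq G$ and every $\varepsilon>0$ there is a
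finite non-empty $K\subseteq G$ such that the function
\[
\varphi_K(g)=\frac{|K\cap Kg|}{|K|}
\]
exceeds $1-\varepsilon$ on $E$. Clearly $0\le\varphi_K\le1$ and
$\varphi_K(g^{-1})=\varphi_K(g)$.

\begin{prop}\label{factor}
Let $G$ be infinite and amenable, and let $Q\in CD(G)$ be a positive
operator on $\cH$. Then $\one+\widehat Q=f^*\star f$ for some $f\in\cA$.
\end{prop}

\begin{proof}
Since $\sum_g\|Q_g\|<\infty$, we can choose $K$ such that the pointwise
product $r=(1-\varphi_K)\widehat Q$ satisfies $\|r\|_1<1$. We factor each
of the two summands in
\[
\one+\widehat Q=(\one+r)+\varphi_K\widehat Q .
\]
As $r=r^*$, the binomial series $u=\sum_{n\ge0}\binom{1/2}{n}r^{\star n}$
converges in $\cA$ to a self-adjoint element with $u^*\star u=\one+r$.

For the Fej\'er mean $\varphi_K\widehat Q$, define operators
$v(k):\cH\to\cH\otimes\cH$ into the Hilbert space tensor product by
\[
v(k)\delta_y=|K|^{-1/2}\chi_K(k)\;\delta_{ky}\otimes Q^{1/2}\delta_y,
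\qquad k,y\in G .
\]
Each $v(k)$ is bounded, because it maps the standard basis to a bounded
family of mutually orthogonal vectors. For $g,x,y\in G$ we have
\begin{align*}
\sum_{k\in G}\langle v(kg)\delta_y,v(k)\delta_x\rangle
&=\frac1{|K|}\sum_{k\in G}\chi_K(kg)\chi_K(k)\,
\langle\delta_{gy},\delta_x\rangle\,Q(x,y)\\
&=\varphi_K(g)\,Q_g(x,y).
\end{align*}
In other words, $\sum_kv(k)^*v(kg)=\varphi_K(g)Q_g$.

Since $\cH$ is infinite-dimensional, there is a unitary operator
$U:\cH\oplus(\cH\otimes\cH)\to\cH$. Put
$f(k)\xi=U\big(u(k)\xi,\,v(k)\xi\big)$ for $\xi\in\cH$. Then $f\in\cA$,
because $u\in\cA$ and $v$ vanishes outside $K$. Furthermore
\[
f(k)^*f(kg)=u(k)^*u(kg)+v(k)^*v(kg).
\]
Summing over $k$ and using \eqref{eq:square}, we obtain
$f^*\star f=(\one+r)+\varphi_K\widehat Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
If $G$ is finite, every matrix lies in $CD(G)$. So let $G$ be infinite and
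let $A\in CD(G)$ be invertible on $\cH$. After scaling we may assume that
$P=A^*A\ge2I$. Proposition~\ref{factor}, applied to $Q=P-2I$, gives
\[
\widehat P=\one+(\one+\widehat Q)=\one+f^*\star f .
\]
By rigid symmetry there is an $h\in\cA$ with $h\star\widehat P=\one$.
Define a matrix $C$ by
\[
C(x,z)=\langle h(xz^{-1})\delta_z,\delta_x\rangle .
\]
It is dominated by the summable function $g\mapsto\|h(g)\|$, so
$C\in CD(G)$. Now evaluate the identity $\one=h\star\widehat P$ at
$xy^{-1}$ and take the matrix entry at $(x,y)$. With \eqref{eq:diag} and
the substitution $z=ky$ this reads
\[
I(x,y)=\sum_{k\in G}\langle h(xy^{-1}k^{-1})P_k\delta_y,\delta_x\rangle
=\sum_{z\in G}C(x,z)P(z,y).
\]
Hence $CA^*A=I$, and $A^{-1}=CA^*$ belongs to $CD(G)$ by
Lemma~\ref{basic}(i).
\end{proof}

\noindent\textsl{REMARK:} Two recent preprints, on which the proofs above
do not depend, clarify the role of the hypotheses. Omland~\cite{Oml} shows
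that a discrete group with symmetric group algebra is FC-hypercentral, and
Jaur\'e~\cite{Jau} shows that FC-hypercentral groups are rigidly
symmetric. Such groups are amenable, so the hypotheses of
Theorem~\ref{rigid} amount to the symmetry of $\ell^1(G)$.

Omland's result also explains why the known proofs of Theorem~\ref{poly},
including ours, quote Gromov's theorem. Applied to convolution operators,
Theorem~\ref{poly} gives the symmetry of $\ell^1(G)$, and by \cite{Oml} a
finitely generated group with this property has a nilpotent subgroup of
finite index. A proof of Theorem~\ref{poly} that avoided Gromov's theorem
would therefore reprove it.

\end{document}
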